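# Spin Chains on Tube Domains and Gustafson's Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spectral problem for open spin chains whose sites carry scalar positive-energy representations of Sp(2r,ℝ), SU(r,r), SO\*(4r), SO(2,d) or E₇₍₋₂₅₎. The result holds for any number $N$ of sites and any spin in the continuous unitary range. The eigenfunctions are products of explicit layer operators, and we prove that they are orthogonal and complete. For all these groups the spectral measure is that of Gustafson's type A integral in $rN$ variables, where $r$ is the real rank.

## 1. Introduction

Gustafson's integral of type A [1] states that, for $\operatorname{Re}\alpha_k,\operatorname{Re}\beta_k>0$,

$$
\frac1{m!}\int_{\mathbb R^m}\prod_{k=1}^{m+1}\prod_{j=1}^m\Gamma(\alpha_k-ix_j)\Gamma(\beta_k+ix_j)\,\mu_m(x)\,dx=\frac{\prod_{j,k}\Gamma(\alpha_j+\beta_k)}{\Gamma\big(\sum_k(\alpha_k+\beta_k)\big)},
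$$

where

$$
\mu_m(x)=\frac1{(2\pi)^m}\prod_{j\ne k}\frac1{\Gamma(i(x_j-x_k))}.\tag{1.1}
$$

Derkachov and Manashov [2] explained this identity through the SL(2,ℝ) spin chain. There $\mu_m$ is the spectral measure of the entries $A_N$ and $B_N$ of the monodromy matrix, that is, the measure of Sklyanin's representation of Separated Variables (SoV) [3]. The eigenfunctions were constructed in [4,5]. Their completeness was assumed in [2] and proved in [6]. For the Toda and SL(2,ℂ) chains see [7,8].

Less is known in higher rank. Algebraic SoV bases exist for highest weight representations of $\mathfrak{gl}_n$, see the review [9]. For principal series of Euclidean conformal groups, eigenfunctions were found in [10,11], with completeness conjectured in [10]. The direct analogues of the chain of [2], however, are built on holomorphic representations of Hermitian Lie groups. They include the Lorentzian conformal group SU(2,2), whose chains occur in the renormalization of composite operators in QCD. Baxter operators for such representations were constructed in [12–14], but we know of no eigenfunction expansion for these chains.

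We obtain this expansion for every irreducible symmetric tube domain. Let $r$ be its rank, $\mathcal F$ the flag manifold of its cone, and $\mathcal C\subset\mathbb R^{rN}$ a Weyl chamber. We construct an explicit unitary equivalence

$$
\mathcal H_N\simeq L^2(\mathcal C,\mu_{rN})\otimes L^2(\mathcal F^N)\tag{1.2}
$$

for the Hilbert space of the chain. Under it, $A_N$ and the nearest-neighbour Hamiltonian become

$$
A_N(u)=\prod_{k=1}^{rN}(u-ix_k),\qquad H_N=\sum_{k=1}^{rN}\big[\psi(s+ix_k)+\psi(s-ix_k)\big]+\text{const},
$$

where $\psi=\Gamma'/\Gamma$. So the chain has the spectrum and the spectral measure of an SL(2,ℝ) chain of length $rN$, with a shifted spin $s$ and an additional multiplicity space. This is Theorem 1. Theorem 2 is the corresponding result for $B_N$.

The rank one proof in [6] relies on explicit scalar products and on Gustafson's integrals. We use a different argument. The spectrum of the Baxter operator is first determined by Euler's limit formula for $\Gamma$. We then compute the asymptotics of this operator at the boundary of the cone in two ways, from its kernel and from its spectrum. The first computation gives the layer operator, and the second gives (1.1) as a product of residues.

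Several ingredients come from earlier work. Layer operators and the permutation relation are from [4,5]. The factorized form of our Baxter operator parallels that of [13]. Its one-site kernel occurs in the matrix Toda chain of O'Connell [15]. The local Baxter relation follows Pasquier and Gaudin [16]. Reading a Plancherel measure off boundary asymptotics is an idea of Harish-Chandra and Bernstein, see [17].

Section 2 defines the models, and Section 3 treats their Baxter operators. In Section 4 we construct the eigenfunctions and state the theorems. Unitarity is proved in Section 5, and Section 6 is a summary. The propagator identities are collected in the Appendix.

## 2. Spin chain models

### 2.1 Cones and representations

All facts about Jordan algebras quoted without proof are in [18]. Let $V$ be a simple Euclidean Jordan algebra of rank $r$, with determinant $\Delta$, scalar product $\langle p,y\rangle=\operatorname{tr}(py)$ and open cone $\Omega$. Let $2\theta$ be the dimension of an off-diagonal Peirce space, with $\theta=1$ if $r=1$. Put $\rho=(r-1)\theta/2$.

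| $V$ | rank | $\theta$ | group |
|---|---|---|---|
| $\mathrm{Sym}_r(\mathbb R)$ | $r$ | $1/2$ | Sp(2r,ℝ) |
| $\mathrm{Herm}_r(\mathbb C)$ | $r$ | $1$ | SU(r,r) |
| $\mathrm{Herm}_r(\mathbb H)$ | $r$ | $2$ | SO\*(4r) |
| $\mathbb R^{1,d-1}$, $d\ge3$ | $2$ | $(d-2)/2$ | SO(2,d) |
| $\mathrm{Herm}_3(\mathbb O)$ | $3$ | $4$ | E₇₍₋₂₅₎ |

We normalize Lebesgue measure $dp$ so that the invariant measure $d^*p=\Delta(p)^{-1-2\rho}dp$ satisfies

$$
\int_\Omega e^{-\langle p,y\rangle}\Delta(p)^\alpha d^*p=\Gamma_\Omega(\alpha)\Delta(y)^{-\alpha},\qquad \Gamma_\Omega(\alpha)=\prod_{j=0}^{r-1}\Gamma(\alpha-j\theta),\qquad\operatorname{Re}\alpha>2\rho.\tag{2.1}
$$

An idempotent $f$ of rank $k$ is the unit of a subalgebra $V_f$ of rank $k$ with the same $\theta$. We write $\Omega_f,\Delta_f,\rho_k,\Gamma_k$ for the corresponding objects. Inverses and the measure $d^*p$ on $\Omega_f$ are taken in $V_f$. The faces $\Omega_f$ partition $\overline\Omega$.

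On the tube $\Omega+iV$ the propagator is $D_\alpha(z,\bar w)=\Delta(z+\bar w)^{-\alpha}$. Throughout the paper

$$
s=\nu/2-\rho>0,\qquad \lambda=\lambda(u)=\nu+u-s .
$$

The condition $s>0$ describes the whole continuous part of the Wallach set. For SO(2,d), $\nu$ is the scaling dimension and $s>0$ is the strict unitarity bound.

The one-site space $\mathcal H$ consists of holomorphic functions on the tube and has reproducing kernel $D_\nu$. It carries a unitary representation of the universal cover of the group, and for $\nu>1+4\rho$ it is a weighted Bergman space. We identify $\mathcal H$ with $L^2(\Omega,d^*p)$ by

$$
F(z)=\Gamma_\Omega(\nu)^{-1/2}\int_\Omega e^{-\langle p,z\rangle}\Delta(p)^{\nu/2}\varphi(p)\,d^*p.\tag{2.2}
$$

Scalar products are antilinear in the first argument.

The inversion $JF(z)=\Delta(z)^{-\nu}F(z^{-1})$ is a unitary involution. Let $P$ be multiplication by $p$, and let $K=JPJ$. Both have joint spectrum $\overline\Omega$. For $b\in\overline\Omega$ the contraction $e^{-\langle b,P\rangle}$ is the shift $z\mapsto z+b$.

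### 2.2 Hamiltonian

The space $\mathcal H_N=\mathcal H^{\otimes N}$ is the closed span of the coherent states $E_w(z)=\prod_jD_\nu(z_j,\bar w_j)$. For $\operatorname{Re}u>0$ define

$$
[S(u)E_w](z)=\prod_{j=1}^ND_\lambda(z_j,\bar w_j)D_{\nu-\lambda}(z_{j+1},\bar w_j),\qquad z_{N+1}=0.\tag{2.3}
$$

Let $S^B(u)$ be given by the same formula with the factor containing $z_{N+1}$ omitted. These vectors lie in $\mathcal H_N$ and are antiholomorphic in $w$ (see the Appendix).

We have $S(s)=1$. The Hamiltonian is $H_N=S'(s)+S'(s)^*$. Explicitly,

$$
\frac{[H_NE_w](z)}{E_w(z)}=\sum_{j=1}^{N-1}\log\frac{\Delta(z_{j+1}+\bar w_j)\Delta(z_j+\bar w_{j+1})}{\Delta(z_j+\bar w_j)\Delta(z_{j+1}+\bar w_{j+1})}+\log\frac{\Delta(z_N)\Delta(\bar w_N)}{\Delta(z_1+\bar w_1)\Delta(z_N+\bar w_N)}.
$$

The bulk terms are logarithms of cross-ratios, so they are invariant nearest-neighbour interactions. The last term couples the two ends to the points $\infty$ and $0$. For $r=1$ this is the flux tube Hamiltonian of [5], up to sign and an additive constant.

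### 2.3 Monodromy matrix

Let $\mathcal W_k$ be the span of the $k\times k$ minors on $V$, and let $\mathcal W=\bigoplus_{k=0}^r\mathcal W_k$. This space of polynomials is translation invariant. For E₇ its dimension is 56. The map $M\mapsto M^\sharp(z)=\Delta(z)M(z^{-1})$ takes $\mathcal W_k$ onto $\mathcal W_{r-k}$, and for $M\in\mathcal W_k$

$$
M(-\partial)\Delta^{-\alpha}=(\alpha)_k\,M^\sharp\,\Delta^{-\alpha-1},\qquad(\alpha)_k=\prod_{j=0}^{k-1}(\alpha-j\theta).\tag{2.4}
$$

Fix a real homogeneous basis $M_a$ of $\mathcal W$ containing $1$ and $\Delta$. Put $k_u=\Delta(z+w)^{-\lambda}\Delta(z'+w)^{\lambda-\nu}$.

**Lemma 1.** *There is a matrix $L(u)$ of differential operators in $w$, with coefficients that are real polynomials in $w$ and $u$, such that*

$$
(\lambda)_r\,M_a(z)\,k_{u+1}=\sum_bM_b(z')\,L_{ab}(u)\,k_u.\tag{2.5}
$$

*Proof.* By translation invariance, $M_a(z)$ is a sum of terms $M^\sharp(z+w)$, with $M\in\mathcal W_k$, multiplied by polynomials in $w$. By (2.4),

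$$
(\lambda)_rM^\sharp(z+w)k_{u+1}=\frac{(\lambda)_r}{(\lambda)_k}\,\Delta(z'+w)^{\lambda-\nu+1}M(-\partial_w)\big[\Delta(z'+w)^{\nu-\lambda}k_u\big].
$$

The ratio is a polynomial in $\lambda$. Since $M(\xi+\eta)\in\mathcal W\otimes\mathcal W$, Leibniz's rule and (2.4) turn the rest into a sum of terms $(\lambda-\nu)_l\,M'^\sharp(z'+w)\,M''(-\partial_w)k_u$ with $M'\in\mathcal W_l$. As a function of $z'$, each coefficient belongs to $\mathcal W$. ∎

For $r=1$ this gives the usual Lax operator $\begin{pmatrix}u-S_0&S_-\\S_+&u+S_0\end{pmatrix}$. We define $A_N(u)$ and $B_N(u)$ as the entries $(1,1)$ and $(1,\Delta)$ of the monodromy matrix $L_1(u)\cdots L_N(u)$. Iterate (2.5) starting from $M_a=1$, and then set $z_{N+1}=0$ or send it to infinity. This gives

$$
(\lambda)_r^N\,S(u+1)E_w=A_N(u)\,S(u)E_w,\qquad(\lambda)_r^N\,S^B(u+1)E_w=B_N(u)\,S^B(u)E_w,\tag{2.6}
$$

where $A_N$ and $B_N$ act on the variables $\bar w$.

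## 3. Baxter operators

### 3.1 Definition and kernel

For $\operatorname{Re}u>0$ let $G(u)$ be the operator on $L^2(\Omega,d^*p)$ with kernel

$$
G(u;X,p)=\big(\Delta(X)/\Delta(p)\big)^{u+\rho}e^{-\langle X,p^{-1}\rangle}.\tag{3.1}
$$

Put $I\varphi(p)=\varphi(p^{-1})$ and $\delta_n\varphi(p)=\varphi(p/n)$. The spherical transform and Gindikin's gamma integral [18, Chapters VII, XIV] provide commuting self-adjoint operators $y_1,\dots,y_r$ such that

$$
G(u)=\prod_j\Gamma(u+iy_j),\qquad G^t(u):=IG(u)I=\prod_j\Gamma(u-iy_j),\qquad\delta_n=n^{i\sum_j y_j}.
$$

For $z\in\Omega$, (2.2) says that $\Delta(z)^{\nu/2}F(z)$ is proportional to $[G(s)I\varphi](z)$. On this function $J$ acts by $z\mapsto z^{-1}$. Hence

$$
J=I\prod_j\frac{\Gamma(s-iy_j)}{\Gamma(s+iy_j)}.\tag{3.2}
$$

It follows that $JG(u)J=G^t(u)$. By Stirling's formula, $J$ extends to a holomorphic family of bounded operators for $\operatorname{Re}s>0$.

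The Baxter operator is

$$
Q_N(u)=G_1(u)\,e^{-\langle P_1,K_2\rangle}\,G_2(u)\,e^{-\langle P_1+P_2,K_3\rangle}\,G_3(u)\cdots G_N(u).\tag{3.3}
$$

It is bounded, holomorphic in $u$, and injective with dense range. A factor $e^{-\langle P_j,K_k\rangle}$ can be placed anywhere between $G_j$ and $G_k$. In particular,

$$
Q_N(u)=G_1(u)\,e^{-\langle P_1,K'\rangle}\,Q_{N-1}(u),\qquad K'=K_2+\dots+K_N .
$$

For $b\in\overline\Omega$ and $p\in\Omega$ put $\chi_u(b,p)=e^{-\langle b,K\rangle}G(u;\cdot\,,p)\in\mathcal H$. We abbreviate $\Delta(z)\Delta(z^{-1}+t)$ to $\Delta(1+zt)$. Applying (2.1), then $J$, the shift by $b$, and $J$ again, we find

$$
\chi_u(b,p)(z)=\frac{\Gamma_\Omega(\lambda)}{\Gamma_\Omega(\nu)^{1/2}}\,\Delta(p)^{\nu/2}\,\Delta\big(1+z(b+p)\big)^{-\lambda}\,\Delta(1+zb)^{\lambda-\nu}.\tag{3.4}
$$

Let $t_j=p_1+\dots+p_j$, $t_0=0$, and $w(p)=(t_1^{-1},\dots,t_N^{-1})$. For $\varphi\in C_c^\infty(\Omega^N)$,

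$$
\begin{aligned}
Q_N(u)\varphi&=\int\varphi(p)\bigotimes_{j=1}^N\chi_u(t_{j-1},p_j)\,d^*p\\
&=\frac{\Gamma_\Omega(\lambda)^N}{\Gamma_\Omega(\nu)^{N/2}}\int\varphi(p)\prod_j\frac{\Delta(p_j)^{\nu/2}}{\Delta(t_j)^{\nu}}\;S(u)E_{w(p)}\,d^*p .
\end{aligned}\tag{3.5}
$$

The map $p\mapsto w(p)$ is a diffeomorphism onto an open subset of $V^N$. Inserting (2.6) and integrating by parts gives the Baxter relation

$$
Q_N(u+1)\varphi=Q_N(u)\tilde A(u)\varphi,\qquad\varphi\in C_c^\infty(\Omega^N),\tag{3.6}
$$

where $\tilde A(u)$ is a differential operator with smooth coefficients, polynomial in $u$.

The total dilation, also denoted by $\delta_n$, commutes with $Q_N(u)$. For fixed $u>0$,

$$
\Gamma(u+n)^{-rN}\,\delta_n^{-1}\,Q_N(u+n)\to1\quad\text{strongly as }n\to\infty.\tag{3.7}
$$

Indeed, $\Gamma(u+n)^{-r}\delta_n^{-1}G(u+n)\to1$ strongly. Moving the dilation of site $k$ to the left in (3.3) replaces $K_k$ by $K_k/n$.

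### 3.2 Commutativity

**Proposition 1.** *The operators $Q_N(u)$, $\operatorname{Re}u>0$, are normal and commute with each other.*

*Proof.* By Fuglede's theorem it suffices to show that $Q_N(u)$ commutes with $Q_N(v)^*$. Assume first that $\nu>1+8\rho$ and that all spectral parameters lie in the strip $\rho<\operatorname{Re}u<s-2\rho$.

*(i) $S(u)$ is bounded.* Put $\mathsf B=\Gamma_\Omega(\lambda)\Gamma_\Omega(\nu-\lambda)/\Gamma_\Omega(\nu)$. Let $R_j$ act on the momentum at site $j$ by

$$
[R_j\varphi](a)=\frac1{\mathsf B}\int_{p-a\in\Omega}\Big(\frac{\Delta(a)}{\Delta(p)}\Big)^{u+\rho}\Big(\frac{\Delta(p-a)}{\Delta(p)}\Big)^{s-u-1-2\rho}e^{-\langle p-a,z_{j+1}\rangle}\varphi(p)\,d^*p .
$$

By (2.1), $R_j$ sends $D_\nu(z_j,\bar w_j)$ to the $j$-th factor of (2.3). Thus $S(u)=R_1\cdots R_N$.

Multiplication by $e^{-\langle p-a,z_{j+1}\rangle}$ is a contraction of the Bergman space. The modulus of the remaining kernel is symmetric under $(a,p)\mapsto(p^{-1},a^{-1})$, and its integral against $d^*a$ is a convergent beta integral independent of $p$. Schur's test shows that $R_j$ is bounded.

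*(ii) $S(u)$ commutes with $S(\bar v)^*$.* Put $\alpha=\lambda(v)$ and $\beta=\lambda(u)$, and use the notation of the Appendix. By (A.1) and (A.2), the kernels of $S(\bar v)^*S(u)$ and $S(u)S(\bar v)^*$ are the common factor $a(\alpha,\beta)\Delta(z_N)^{\alpha-\nu}\Delta(\bar w_N)^{\beta-\nu}$ times, respectively,

$$
D_{\alpha+\beta-\nu}(z_1,\bar w_1)\prod_{j<N}F_{\alpha\beta}(z_{j+1},z_j;w_{j+1},w_j),\qquad D_{\alpha+\beta-\nu}(z_N,\bar w_N)\prod_{j<N}F_{\beta\alpha}(z_j,z_{j+1};w_j,w_{j+1}).
$$

They agree by $N-1$ applications of the permutation relation (A.3). So the $S(u)$ form a commuting normal family.

*(iii) Passage to $Q_N$.* Formula (3.5) gives

$$
Q_N(u)=\kappa(u)S(u)Q_N(s),\qquad\kappa(u)=\big(\Gamma_\Omega(\lambda)/\Gamma_\Omega(\nu)\big)^N .
$$

Let $\Theta$ be $J^{\otimes N}$ followed by reversal of the sites. From (3.3), $\Theta Q_N(u)\Theta=Q_N(\bar u)^*$. From (2.3) and the identity $\Delta(z^{-1}+w^{-1})=\Delta(z+w)/(\Delta(z)\Delta(w))$, we get $\Theta S(u)\Theta=S(\bar u)^*$. Therefore also $Q_N(u)=\kappa(u)Q_N(s)S(u)$.

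Thus $S(u)$ commutes with $Q_N(s)$, and by Fuglede's theorem with $Q_N(s)^*$. It follows that

$$
Q_N(u)\,Q_N(v)^*\,Q_N(u')=Q_N(u')\,Q_N(v)^*\,Q_N(u).
$$

This extends analytically to the right half-plane. Letting $u'\to\infty$ and using (3.7) proves the claim.

*(iv) All spins.* By (3.2), both $Q_N(u)$ and $Q_N(v)^*$ extend from real $s$ to holomorphic operator functions on $\operatorname{Re}s>0$. Their commutator vanishes for large real $s$, hence for all $s>0$. ∎

### 3.3 Spectrum

**Proposition 2.** *There are commuting self-adjoint operators $\hat x_1\ge\dots\ge\hat x_m$, $m=rN$, such that $Q_N(u)=\prod_k\Gamma(u+i\hat x_k)$.*

*Proof.* Diagonalize the $Q_N(u)$ and the dilations together. They become multiplication by $q(u,\omega)$ and $n^{iX(\omega)}$, with $X$ real. Norm convergent Taylor series allow us to choose $q$ holomorphic in $\operatorname{Re}u>0$. We suppress $\omega$, and all statements hold almost everywhere.

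Apply (3.6) to a countable dense set of vectors $\varphi$. It gives $q(u+1)=\mathsf a(u)q(u)$ with $\mathsf a$ a polynomial. By (3.7), for each rational $u>0$,

$$
q(u+n)\,\Gamma(u+n)^{-m}\,n^{-iX}\to1\quad\text{in measure.}
$$

Comparing $u$ with $u+1$ shows that $\mathsf a$ is monic of degree $m$, say $\mathsf a(u)=\prod_k(u+\xi_k)$.

The function $\pi(u)=q(u)/\prod_k\Gamma(u+\xi_k)$ is 1-periodic. So $\pi(u)n^\eta\to1$ in measure, where $\eta=\sum\xi_k-iX$. Comparing $n$ with $2n$ and $3n$ gives $2^\eta=3^\eta=1$. Hence $\eta=0$ and $\pi=1$.

Since $q$ has no poles in the right half-plane, every $\operatorname{Re}\xi_k\ge0$. Their sum is $\operatorname{Re}(iX)=0$, so every $\xi_k$ is imaginary. ∎

The other operators of Section 2 are functions of the $\hat x_k$:

$$
\begin{gathered}
S(u)=\frac1{\kappa(u)}\prod_k\frac{\Gamma(u+i\hat x_k)}{\Gamma(s+i\hat x_k)},\qquad A_N(u)=\prod_k(u-i\hat x_k),\\
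H_N=\sum_k\big[\psi(s+i\hat x_k)+\psi(s-i\hat x_k)\big]-2N\frac{\Gamma_\Omega'(\nu)}{\Gamma_\Omega(\nu)}.
\end{gathered}\tag{3.8}
$$

The formulas for $S$ and $H_N$ hold on coherent states. The formula for $A_N$ holds on vectors with compact spectral support.

To prove them, insert (3.5) into $Q_N(s)Q_N(u)\varphi=Q_N(u)Q_N(s)\varphi$. This gives $\kappa(u)Q_N(s)S(u)E_w=Q_N(u)E_w$ for $w=w(p)$, and hence for all $w$ by antiholomorphy. That is the formula for $S$.

Its multiplier is comparable to $\prod_k(1+|x_k|)^{\operatorname{Re}u-s}$. So $E_w$ lies in the domain of every polynomial in $\hat x$, and is continuous in $w$ in the graph norm. We may therefore differentiate at $u=s$, which gives $H_N$.

By (3.5), the graph closure of the span of coherent states contains $Q_N(s)C_c^\infty$. This is a core for the multiplier, since $(H_N\pm i)Q_N(s)$ is bounded, normal and injective. Thus *$H_N$ is essentially self-adjoint on the span of coherent states*.

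Finally, pair (2.6) with a vector $F$ of compact spectral support. The result is $(\lambda)_r^NS(\bar u+1)^*F=A_N(u)S(\bar u)^*F$, which gives the formula for $A_N$.

## 4. Sklyanin's representation of Separated Variables

### 4.1 Layer operators

In rank one a layer operator adds one site. In rank $r$ we need $r$ layers per site, each raising the rank of the first momentum by one. For an idempotent $f$ of rank $k$ define

$$
\mathcal H_f=L^2(\Omega_f,d^*p)\otimes\mathcal H_{N-1},\qquad Q_f(u)=G_f(u)\,e^{-\langle p_1,K'\rangle}\,Q_{N-1}(u),\tag{4.1}
$$

where $G_f$ is the operator (3.1) for $V_f$. For $k=r$ this is the chain with $N$ sites. For $k=0$ it is the chain with $N-1$ sites, and the empty chain has Hilbert space $\mathbb C$.

The layers involve $\chi_u$ at imaginary $u$. Put $\delta=\min(s,\theta/2,1)$.

**Lemma 2.** *For $b\in\overline\Omega\setminus\{0\}$ and $p\in\Omega$, the vector $\chi_u(b,p)\in\mathcal H$ extends holomorphically to $\operatorname{Re}u>-\delta$. It is weakly continuous in $(b,p)$. Its norm is at most $Ce^{C|\operatorname{Im}u|}$, locally uniformly in $b$, $p$ and $\operatorname{Re}u$.*

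*Proof.* Only $|\operatorname{Re}u|<\delta$ needs an argument. Let $\varepsilon>0$ be the largest eigenvalue of $b$, and $c$ a corresponding primitive idempotent. Since $e^{-\langle b-\varepsilon c,K\rangle}$ is a contraction, we may assume that $b=\varepsilon c$.

Put $w=(p+\varepsilon c)^{-1}$ and $\beta=s-u$. The $z$-dependent part of (3.4) is $\Delta(z+w)^{-\lambda}(1+\varepsilon\langle c,z\rangle)^{-\beta}$. Both factors are Laplace transforms, because $\operatorname{Re}\lambda>2\rho$ and $\operatorname{Re}\beta>0$. With $\sigma=\langle c,X^{-1}\rangle^{-1}$ we have $\Delta(X-tc)=(1-t/\sigma)\Delta(X)$. So, up to a locally bounded factor, the momentum wave function is

$$
\frac{\Delta(X)^{u+\rho}e^{-\langle w,X\rangle}}{\Gamma(\beta)}\int_0^\sigma t^{\beta-1}(1-t/\sigma)^{s+u-1}e^{-t(1/\varepsilon-\langle w,c\rangle)}\,dt .
$$

As $\langle w,c\rangle\le1/\varepsilon$, this is bounded by $Ce^{C|\operatorname{Im}u|}\Delta(X)^{\operatorname{Re}u+\rho}\sigma^{\operatorname{Re}\beta}e^{-\langle w,X\rangle}$.

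Gindikin's integral $\int e^{-\operatorname{tr}X}\sigma^a\Delta^\alpha d^*X$ converges for $\alpha>2\rho-\theta$ and $a+\alpha>2\rho$. The square of our bound has $\alpha=2\operatorname{Re}u+2\rho$ and $a+\alpha=2\rho+2s$, so it is integrable. Holomorphy and weak continuity follow from this bound and the pointwise formula (3.4). ∎

Let $f'<f$ be an idempotent of rank $k-1$, and let $x\in\mathbb R$. For $p\in\Omega_f\times\Omega^{N-1}$ define a vector in $\mathcal H_{f'}$, as a function of $X'\in\Omega_{f'}$, by

$$
\eta_x(p;f')=\Delta_{f'}(X')^{k\theta/2-ix}\,\Delta_f(p_1)^{ix-\rho_k}\,e^{-\langle X',p_1^{-1}\rangle}\bigotimes_{j=2}^N\chi_{-ix}(t_{j-1},p_j).\tag{4.2}
$$

It is square integrable by (2.1) and Lemma 2. For $k=1$ we read $X'=0$ and $\Delta_{f'}=1$. The layer operator is

$$
[\Lambda_{ff'}(x)h](p)=\big(\eta_x(p;f'),h\big),\qquad h\in\mathcal H_{f'}.\tag{4.3}
$$

### 4.2 $A_N$-system

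Let $\mathcal F$ be the compact manifold of flags of idempotents $f_r>f_{r-1}>\dots>f_0=0$, with its invariant probability measure. A point $\mathbf f\in\mathcal F^N$ determines $m=rN$ layers $\Lambda_1,\dots,\Lambda_m$. The first $r$ follow the flag of site 1 downwards, the next $r$ follow the flag of site 2, and so on. The eigenfunctions are

$$
\Psi_{x,\mathbf f}=\Lambda_1(x_1)\Lambda_2(x_2)\cdots\Lambda_m(x_m)\,1 .
$$

We use them through their wave packets. Let $\mathcal C$ be any of the $m!$ open Weyl chambers in $\mathbb R^m$. For $g\in C_c(\mathcal C\times\mathcal F^N)$ put

$$
\mathcal Tg=\gamma^N\int\Psi_{x,\mathbf f}\;g(x,\mathbf f)\,\mu_m(x)\,dx\,d\mathbf f,\qquad\gamma=\prod_{k=1}^r\frac{\Gamma(\theta)}{\Gamma(k\theta)}.\tag{4.4}
$$

This is an iterated integral. Immediately after applying $\Lambda_k$, we integrate over $x_k$ and over the idempotent $f'$ of that layer.

**Theorem 1.** *Let $V$ be any simple Euclidean Jordan algebra, $s>0$, $N\ge1$ and $m=rN$. Each step of (4.4) converges absolutely and gives a square integrable function. The map $\mathcal T$ extends to a unitary operator*

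$$
\mathcal T:\ L^2\big(\mathcal C\times\mathcal F^N,\ \gamma^N\mu_m(x)\,dx\,d\mathbf f\big)\longrightarrow\mathcal H_N .
$$

*In this representation $Q_N(u)$ is multiplication by $\prod_k\Gamma(u+ix_k)$. The operators $S(u)$, $A_N(u)$ and $H_N$ are given by (3.8) with $\hat x_k$ replaced by $x_k$.*

In particular, the spectrum is purely absolutely continuous. The proof is in Section 5.

For example, if $N=1$, $r=2$ and $f_1=c$, then

$$
\Psi_{x,c}(p)=\Gamma(\theta+ix_1-ix_2)\,\Delta(p)^{-ix_1-\theta/2}\,\langle c,p^{-1}\rangle^{-\theta-ix_1+ix_2}.
$$

The gamma factor combines with $\mu_2$ to give Harish-Chandra's density for the Lorentz cone.

### 4.3 $B_N$-system

Write $\mathsf P=t_N$ for the total momentum. For $j<N$ put

$$
\tilde t_j=(t_j^{-1}-\mathsf P^{-1})^{-1},\qquad\tilde p_j=\tilde t_j-\tilde t_{j-1},\qquad\tilde t_0=0 .
$$

The map $t\mapsto\tilde t$ is an order preserving bijection of $\{0<t<\mathsf P\}$ onto $\Omega$. With $\mathsf j(t)=\Delta(\mathsf P-t)/\Delta(\mathsf P)$ it satisfies

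$$
\Delta(\tilde t-\tilde t')=\frac{\Delta(t-t')}{\mathsf j(t)\,\mathsf j(t')},\qquad d\tilde t=\mathsf j(t)^{-2-4\rho}\,dt.\tag{4.5}
$$

Hence $\prod_{j\le N}d^*p_j=d^*\mathsf P\prod_{j<N}d^*\tilde p_j$. This identifies $\mathcal H_N$ unitarily with $L^2(\Omega,d^*\mathsf P)\otimes\mathcal H_{N-1}$. We apply Theorem 1 to the second factor.

**Theorem 2.** *In the resulting unitary representation, with $m=r(N-1)$,*

$$
B_N(u)=\Delta(\mathsf P)\prod_{k=1}^m(u-ix_k),\qquad S^B(u)=\frac{\Delta(\mathsf P)^{u-s}}{\kappa(u)}\prod_{k=1}^m\frac{\Gamma(u+ix_k)}{\Gamma(s+ix_k)}.
$$

*The first formula holds on vectors with compact support in $(\mathsf P,x)$, and the second on coherent states.*

*Proof.* Take $\nu$ and $u$ as at the start of the proof of Proposition 1, and put $n_0=1+2\rho$. In terms of partial sums of momenta, $S(u)=R_1\cdots R_N$ reads

$$
[S(u)\varphi](t')=\mathsf B^{-N}\int\varphi(t)\prod_{j=1}^N\frac{\Delta(t_j'-t_{j-1})^{\lambda-n_0}\,\Delta(t_j-t_j')^{\nu-\lambda-n_0}}{\Delta(t_j'-t_{j-1}')^{\nu/2-n_0}\,\Delta(t_j-t_{j-1})^{\nu/2}}\,dt_j ,
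$$

integrated over $t_{j-1}<t_j'<t_j$.

For $S^B(u)$, the operator $R_N$ is replaced by multiplication by $\Delta(p_N)^{u-s}\,\Gamma_\Omega(\nu)/\Gamma_\Omega(\lambda)$. So in the last formula we set $t_N'=t_N=\mathsf P$, drop $dt_N$ and the power of $\Delta(t_N-t_N')$, and replace one factor $\mathsf B^{-1}$ by $\Gamma_\Omega(\nu)/\Gamma_\Omega(\lambda)$.

Now write the formula for $S(u)$ with $N-1$ sites in the variables $\tilde t$, and use (4.5). All powers of $\mathsf j$ cancel except $\mathsf j(t_{N-1})^{\lambda-\nu/2-n_0}\,\mathsf j(t_{N-1}')^{n_0-\nu/2}$. This is the $j=N$ factor for $S^B$, divided by $\Delta(\mathsf P)^{u-s}$. Consequently, for $\zeta\in C_c(\Omega)$,

$$
\kappa(u)\big[\zeta(\mathsf P)\otimes Q_{N-1}(s)\big]S^B(u)E_w=\big[\zeta(\mathsf P)\Delta(\mathsf P)^{u-s}\otimes Q_{N-1}(u)\big]E_w .
$$

For $w=w(p)$, the vectors $S^B(u)E_w$ and $E_w$ are scalar multiples of tensor products of the $\chi$'s. By (3.2), both sides are then holomorphic in $\operatorname{Re}s>0$, $\operatorname{Re}u>0$. So the identity holds for all $s>0$ and $\operatorname{Re}u>0$, and by antiholomorphy for all $w$. This is the formula for $S^B$. The formula for $B_N$ follows from (2.6) in the same way as for $A_N$. ∎

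## 5. Orthogonality and completeness

Fix $N$ and an idempotent $f$ of rank $k\ge1$. In this section $m=k+r(N-1)$. We compare $Q_f$ with the operators $Q_{f'}$, where $f'<f$ has rank $k-1$. Let $df'$ be the invariant probability measure on these idempotents, and put

$$
\gamma_k=\frac{\Gamma(\theta)}{\Gamma(k\theta)},\qquad\mathcal K=\int^\oplus\mathcal H_{f'}\,\gamma_k\,df',\qquad Q'(u)=\int^\oplus Q_{f'}(u)\,\gamma_k\,df' .
$$

All the $Q_{f'}$ are unitarily equivalent through automorphisms of $V$.

### 5.1 Degeneration of the first momentum

Fix a primitive idempotent $c\le f$, and put $f_0=f-c$. We use the Gauss decomposition [18, §VI.3], which for matrices is the block Cholesky decomposition. Every $X\in\Omega_f$ is uniquely

$$
X=X'+\sigma c,\qquad X'=\mathsf n(y)X_0,\qquad X_0\in\Omega_{f_0},\quad\sigma>0 .
$$

Here $y$ runs over the Peirce $\frac12$-space of $c$ in $V_f$, and $\mathsf n(y)$ is the Frobenius transformation fixing $c$. We have $\Delta_f(X)=\sigma\Delta_{f_0}(X_0)$.

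The map $\mathsf n(y)$ is a linear isomorphism of $\Omega_{f_0}$ onto a face $\Omega_{f'}$, and $y$ parametrizes almost all $f'$. Such an isomorphism multiplies the determinant by a constant. It therefore preserves $d^*p$ and carries $G_{f_0}$ to $G_{f'}$.

The quadratic form $B_{X_0}(y)=\langle\mathsf n(y)X_0,c\rangle$ is positive definite. Normalize $dy$ so that $\int e^{-B_{X_0}(y)/\sigma}dy=\sigma^{2\rho_k}\Delta_{f_0}(X_0)^{-\theta}$. Then

$$
d^*X=\Delta_{f_0}(X_0)^\theta\,\sigma^{-2\rho_k}\,d^*X_0\,dy\,\frac{d\sigma}\sigma,\tag{5.1}
$$

the constant being fixed by $\Gamma_k(\alpha)=\Gamma_{k-1}(\alpha)\Gamma(\alpha-2\rho_k)$.

Thus $\Delta_f^{2\rho_k}d^*X=d\varpi(X')\,d\sigma/\sigma$, where $d\varpi=\Delta_{f_0}(X_0)^{k\theta}d^*X_0\,dy$. The measure $\varpi$ is the weak limit of $\varepsilon\Delta_f^{2\rho_k+\varepsilon}d^*X$ as $\varepsilon\to0$, so it is invariant under automorphisms of $V_f$. Hence

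$$
d\varpi=\gamma_k\,\Delta_{f'}(X')^{k\theta}\,d^*X'\,df' .
$$

The constant follows by integrating $e^{-\operatorname{tr}X'}$: it is the ratio of $\prod_{j=1}^{k-1}\Gamma(j\theta)$ to $\Gamma_{k-1}(k\theta)$.

Put $e^q=\Delta_f(X)/\Delta_{f'}(X')$, so that $q-\log\sigma$ depends only on $f'$. We obtain a unitary map

$$
\iota:\mathcal H_f\to L^2(\mathbb R,dq)\otimes\mathcal K,\qquad\iota\varphi=\Delta_{f'}(X')^{k\theta/2}\,\Delta_f(X)^{-\rho_k}\,\varphi .
$$

We use the Fourier representation $h(q)=\int e^{-ixq}h(x)\,dx/2\pi$. The translation $\tau_\ell h(q)=h(q+\ell)$ is then multiplication by $e^{-i\ell x}$. Convolution with $\exp(uq-e^q)$ is multiplication by $\Gamma(u+ix)$.

**Lemma 3.** *As $\ell\to+\infty$,*

$$
\tau_{-\ell}\,\iota\,Q_f(u)\,\iota^{-1}\tau_\ell\to\Gamma(u+ix)\otimes Q'(u)
$$

*strongly, and the adjoints converge strongly too.*

*Proof.* If $p=\mathsf n(y')p_0+\sigma'c$, then

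$$
\langle X,p^{-1}\rangle=\langle X_0,p_0^{-1}\rangle+\frac{\sigma+B_{X_0}(y-y')}{\sigma'} .
$$

Use (5.1) to pass unitarily to $L^2(d^*X_0\,dy\,d\sigma/\sigma)$. The kernel of $G_f(u)$ becomes

$$
\Big[\big(\sigma/\sigma'\big)^ue^{-\sigma/\sigma'}\Big]\Big[\sigma'^{-2\rho_k}\Delta_{f_0}(X_0)^\theta e^{-B_{X_0}(y-y')/\sigma'}\Big]\,G_{f_0}(u;X_0,p_0).
$$

The middle factor is a normalized Gaussian convolution $W$ in $y$, with covariance proportional to $\sigma'$. Therefore

$$
Q_f(u)=\Gamma(u+ix)\;W\;G_{f_0}(u)\;e^{-\sigma\langle c,K'\rangle}\;e^{-\langle X',K'\rangle}\,Q_{N-1}(u).
$$

Conjugation by $\tau_\ell$ replaces $\sigma$ by $e^{-\ell}\sigma$ in $W$ and in $e^{-\sigma\langle c,K'\rangle}$, and leaves the other factors unchanged. These two self-adjoint contractions tend strongly to 1. The remaining factors give $\Gamma(u+ix)\otimes Q'(u)$. ∎

We now extend Propositions 1 and 2 to all $f$, by descending induction on $k$. Suppose that $Q_f(u)=\prod_{j=1}^m\Gamma(u+i\hat x_j)$.

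By the Stone–Weierstrass theorem, the functions $\prod_j\Gamma(u+ix_j)$ generate the C\*-algebra of symmetric functions $\zeta\in C_0(\mathbb R^m)$. By Lemma 3, the representations $\zeta\mapsto\tau_{-\ell}\,\iota\,\zeta(\hat x)\,\iota^{-1}\tau_\ell$ converge strongly to a representation of this algebra. The limit is nondegenerate because $Q'(u)$ is injective.

So the $Q'(u)$ are commuting normal operators. If $q'(u)$ denotes their joint eigenvalue, then for almost every $x$ the function $\Gamma(u+ix)q'(u)$ is a product of $m$ gamma functions $\Gamma(u+ix_j)$ with real $x_j$. The rational function $q'(u+1)/q'(u)$ does not depend on $x$, so it has no pole at $u=-ix$ for almost every $x$. Hence $x$ is one of the $x_j$.

It follows that $Q'(u)=\prod_{l=1}^{m-1}\Gamma(u+i\hat y_l)$ with commuting self-adjoint $\hat y_l$. This completes the induction, and shows that

$$
\tau_{-\ell}\,\iota\,\zeta(\hat x)\,\iota^{-1}\tau_\ell\to\zeta(x,\hat y)\quad\text{strongly}.\tag{5.2}
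$$

### 5.2 Asymptotics of the Baxter operator

For $\varphi\in C_c^\infty(\Omega_f\times\Omega^{N-1})$ put

$$
\Lambda^\dagger(x)\varphi=\int\varphi(p)\,\eta_x(p;\cdot)\,d^*p\in\mathcal K,\qquad Y_\ell=\frac1{2\pi i}\int_{\operatorname{Re}u=1}e^{u^2+u\ell}\,Q_f(u)\,du .
$$

**Lemma 4.** *As $\ell\to+\infty$, the vector $\tau_{-\ell}\,\iota\,Y_\ell\varphi$ converges in norm to the function with Fourier transform $e^{-x^2}\Lambda^\dagger(x)\varphi$.*

*Proof.* We have $Q_f(u)\varphi=\Delta_f(X)^{u+\rho_k}\Phi_u(X)$, where

$$
\Phi_u(X)=\int\varphi(p)\,\Delta_f(p_1)^{-u-\rho_k}e^{-\langle X,p_1^{-1}\rangle}\bigotimes_{j\ge2}\chi_u(t_{j-1},p_j)\,d^*p .
$$

Every $t_{j-1}$ here is nonzero. By Lemma 2, $\Phi_u(X)$ is holomorphic for $\operatorname{Re}u>-\delta$ and continuous in $X\in\overline\Omega_f$. For $-\delta/2\le\operatorname{Re}u\le1$, its norm is at most $Ce^{C|\operatorname{Im}u|-\varepsilon\operatorname{tr}X}$ with some $\varepsilon>0$. Now

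$$
\tau_{-\ell}\,\iota\,Y_\ell\varphi=\frac1{2\pi i}\int e^{u^2+uq}\,\Delta_{f'}(X')^{u+k\theta/2}\,\Phi_u(X'+e^{-\ell}\sigma c)\,du .
$$

Moving the contour to $u=-ix$ gives the stated limit pointwise. Moving it to $\operatorname{Re}u=\pm\delta/2$ gives the bound

$$
C\,\Delta_{f'}(X')^{k\theta/2}\exp\Big(-\tfrac\delta2\,\big|q+\log\Delta_{f'}(X')\big|-\varepsilon\operatorname{tr}X'\Big).
$$

This is independent of $\ell$ and square integrable for $dq\,d^*X'\,df'$. Dominated convergence finishes the proof. ∎

On the spectral side, $Y_\ell=Y_\ell(\hat x)$ is a Mellin–Barnes integral. Move its contour to $\operatorname{Re}u=-1/2$. If the $x_j$ are distinct, then

$$
Y_\ell(x)=\sum_{j=1}^me^{-x_j^2-i\ell x_j}\,c_j(x)+O(e^{-\ell/2}),\qquad c_j(x)=\prod_{l\ne j}\Gamma\big(i(x_l-x_j)\big),\tag{5.3}
$$

with a uniform error.

If some $x_j$ coincide, a multiple pole produces a nonconstant polynomial in $\ell$. In that case $R^{-1}\int_0^R|Y_\ell(x)|^2d\ell\to\infty$ as $R\to\infty$. But $\|Y_\ell\varphi\|$ is bounded in $\ell$. By Fatou's lemma and the density of the vectors $\varphi$, coinciding values have spectral measure zero.

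The same holds for the $\hat y_l$. It therefore holds for $(x,\hat y)$, since $x$ is an independent variable with Lebesgue spectrum.

### 5.3 One step of the transform

Let $\Pi_j$ be the spectral projection onto the set where $x$ is the $j$-th largest of $(x,\hat y)$. Put $\mathsf c=\prod_l\Gamma(i(\hat y_l-x))$.

**Proposition 3.** *For each $j=1,\dots,m$, the formula*

$$
U_j\varphi=\Pi_j\,\mathsf c^{-1}\Lambda^\dagger(x)\varphi,\qquad\varphi\in C_c^\infty,
$$

*defines a unitary operator from $\mathcal H_f$ onto $\Pi_j\big(L^2(\mathbb R,dx/2\pi)\otimes\mathcal K\big)$. It intertwines $Q_f(u)$ with $\Gamma(u+ix)Q'(u)$.*

*Proof of isometry.* Let $\zeta$ be continuous with compact support in $x_1>\dots>x_m$, extended symmetrically. Choose $a>0$ so small that the numbers $e^{-iax_l}$ are distinct on its support. Inverting a Vandermonde matrix gives functions $\zeta_0,\dots,\zeta_{m-1}$ of the same kind with

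$$
\sum_n\zeta_n(x)\,e^{-inax_l}=\delta_{jl}\,\zeta(x)\,e^{x_j^2}/c_j(x).
$$

By (5.3), $\sum_n\zeta_n(\hat x)Y_{\ell+na}-e^{-i\ell\hat x_j}\zeta(\hat x)\to0$ in norm. By Lemma 4 and (5.2),

$$
\tau_{-\ell}\,\iota\,\zeta_n(\hat x)\,Y_{\ell+na}\varphi\to\zeta_n(x,\hat y)\,e^{-inax-x^2}\Lambda^\dagger(x)\varphi .
$$

Summing over $n$, we obtain

$$
\tau_{-\ell}\,\iota\,e^{-i\ell\hat x_j}\zeta(\hat x)\varphi\to\zeta(x,\hat y)\,\Pi_j\,\mathsf c^{-1}\Lambda^\dagger(x)\varphi.\tag{5.4}
$$

The vectors $\zeta(\hat x)\varphi$ span a dense subspace. So the unitary operators $\tau_{-\ell}\,\iota\,e^{-i\ell\hat x_j}$ converge strongly to an isometry $U_j$. By (5.2) it intertwines $\zeta(\hat x)$ with $\zeta(x,\hat y)$. Since $\zeta$ is arbitrary, (5.4) gives the stated formula for $U_j\varphi$.

*Proof of surjectivity.* We first show that $\Lambda^\dagger(x)C_c^\infty$ is dense in $\mathcal K$ for every real $x$. Let $h\in\mathcal K$ be orthogonal to it, and form the Laplace transform

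$$
\tilde h(p_1)=\int df'\int_{\Omega_{f'}}\Delta_{f'}(X')^{k\theta/2+ix}\,e^{-\langle X',p_1^{-1}\rangle}\,h(f',X')\,d^*X'\in\mathcal H_{N-1}.
$$

It is norm continuous in $p_1\in\Omega_f$.

For $\varphi_2\in C_c^\infty(\Omega^{N-1})$, let $Z_u(p_1)\varphi_2$ be the continuation of $e^{-\langle p_1,K'\rangle}Q_{N-1}(u)\varphi_2$ to $\operatorname{Re}u>-\delta$ given by Lemma 2. Testing with $\varphi=\varphi_1\otimes\varphi_2$ shows that $\tilde h(p_1)$ is orthogonal to $Z_{-ix}(p_1)\varphi_2$ for all $p_1$ and $\varphi_2$.

The Baxter relation (3.6), continued to $u=-ix$, gives

$$
Z_{-ix}(p_1)\tilde A(-ix)\varphi_2=e^{-\langle p_1,K'\rangle}\,Q_{N-1}(1-ix)\,\varphi_2 .
$$

The vectors on the right are dense in $\mathcal H_{N-1}$, so $\tilde h=0$. (For $N=1$ this is immediate.) The faces $\Omega_{f'}$ are disjoint, so uniqueness of the Laplace transform gives $h=0$.

Now let $g$ belong to the range of $\Pi_j$ and be orthogonal to the range of $U_j$. The latter is invariant under bounded symmetric Borel functions of $(x,\hat y)$. On the range of $\Pi_j$ these include all bounded functions $\xi(x)$. Hence $g$ is orthogonal to $\xi(x)\,\zeta(x,\hat y)\,\Pi_j\Lambda^\dagger(x)\varphi$ for all $\xi$, all $\zeta$ as above, and all $\varphi$.

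Using a countable dense set of $\varphi$, we find that $(\bar\zeta g)(x)$ is orthogonal to $\Lambda^\dagger(x)C_c^\infty$ for almost every $x$. So $\bar\zeta g=0$ for every $\zeta$, and $g=0$. ∎

### 5.4 Proof of Theorem 1

We prove the assertions about $\mathcal T$ and $Q$ for all the chains $(\mathcal H_f,Q_f)$, by induction on $m$. The flag at the first site now starts at $f$, and contributes the constant $\gamma_1\cdots\gamma_k$. The case $m=0$ is trivial.

A chamber $\mathcal C\subset\mathbb R^m$ consists of a chamber for $(x_2,\dots,x_m)$ together with a position $j$ for $x_1$. By induction, the transforms for the $Q_{f'}$ combine into a unitary map $\mathcal T'$ onto $\mathcal K$. It turns $\mathsf c$ into $\prod_{l\ge2}\Gamma(i(x_l-x_1))$.

Let $h$ lie in the range of $\Pi_j$ and have compact spectral support in the open chamber. Taking the adjoint in Proposition 3 gives

$$
U_j^{-1}(\bar{\mathsf c}\,h)=\int\frac{dx_1}{2\pi}\int\gamma_k\,df'\;\Lambda_{ff'}(x_1)\,h(x_1,f').
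$$

The integral converges absolutely at each $p$, because $\|\eta_x(p;\cdot)\|_{\mathcal K}$ is locally bounded.

Take $h=\mathcal T'(|\mathsf c|^{-2}g)$. Since

$$
\mu_m(x)=\frac{\mu_{m-1}(x_2,\dots,x_m)}{2\pi\,|\mathsf c|^2},
$$

the right-hand side is exactly the iterated integral $\mathcal Tg$. Thus $\mathcal Tg=U_j^{-1}\mathcal T'(\mathsf c^{-1}g)$, which is a composition of unitary maps for the stated measure. It diagonalizes $Q_f(u)$ by Proposition 3. For $k=r$, the remaining formulas are (3.8). ∎

## 6. Summary

We have constructed complete orthogonal systems of eigenfunctions of $A_N$, $B_N$ and the open chain Hamiltonian for all irreducible symmetric tube domains. Each site contributes $r$ real rapidities and one flag. For SO(2,d) these are two rapidities and a point of the sphere $S^{d-2}$. The group enters the dispersion law only through the shift $s=\nu/2-\rho$, and the measure only through $r$ and a constant. The reason is (5.3): the residues of a product of gamma functions are the factors of Gustafson's measure. For $r=1$ the argument also proves completeness of the $A$ and $B$ systems of [2] without using Gustafson's integrals.

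We have treated homogeneous chains in scalar representations with $s>0$. The discrete Wallach points, domains not of tube type, and the reflection algebra system $\mathbb B_N$ of [2] are not covered. The Lax operator was used only through (2.5), and we have not compared it with the Yangian Lax matrices of [14] for $r>1$. In higher rank the $x_k$ do not separate all the variables, since the multiplicity space $L^2(\mathcal F^N)$ remains. Theorem 1 holds in every chamber, so a permutation of rapidities acts unitarily on this space. Computing this scattering matrix is a natural next problem.

## Appendix. Diagram technique

Given a point of the tube, there is a Cayley map onto the bounded symmetric domain that sends it to the origin. Under this map $\Delta(z+\bar w)=j(z)\,h(z,w)\,\overline{j(w)}$, where $j$ is holomorphic without zeros and $h(z,0)=1$. The space $\mathcal H$ becomes the space with kernel $h^{-\nu}$.

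Functions holomorphic near the closed domain belong to this space, with norm controlled by their supremum on a neighbourhood. Hence $D_\alpha(\cdot,\bar w)D_{\nu-\alpha}(\cdot,\bar w')$ belongs to $\mathcal H$ for every $\alpha$, and is antiholomorphic in $w,w'$. By (2.1), a single propagator $D_\alpha(\cdot,\bar w)$ belongs to $\mathcal H$ if $\operatorname{Re}\alpha>\nu/2+\rho$. Define

$$
F_{\alpha\beta}(z,z';w,w')=\Big(D_{\bar\alpha}(\cdot,\bar z)D_{\nu-\bar\alpha}(\cdot,\bar z'),\ D_\beta(\cdot,\bar w)D_{\nu-\beta}(\cdot,\bar w')\Big).
$$

**Chain rule.** For $\operatorname{Re}\alpha,\operatorname{Re}\beta>\nu/2+\rho$, formulas (2.1) and (2.2) give

$$
\big(D_{\bar\alpha}(\cdot,\bar z),D_\beta(\cdot,\bar w)\big)=a(\alpha,\beta)\,D_{\alpha+\beta-\nu}(z,\bar w),\qquad a(\alpha,\beta)=\frac{\Gamma_\Omega(\nu)\,\Gamma_\Omega(\alpha+\beta-\nu)}{\Gamma_\Omega(\alpha)\,\Gamma_\Omega(\beta)}.\tag{A.1}
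$$

The inversion $J$ maps $D_\alpha(\cdot,\bar w)D_{\nu-\alpha}(\cdot,0)$ to $\Delta(\bar w)^{-\alpha}D_\alpha(\cdot,\bar w^{-1})$. Therefore

$$
F_{\beta\alpha}(z,0;w,0)=a(\alpha,\beta)\,\Delta(z)^{\alpha-\nu}\Delta(\bar w)^{\beta-\nu}\,D_{\alpha+\beta-\nu}(z,\bar w).\tag{A.2}
$$

**Permutation relation.**

$$
F_{\alpha\beta}(z',z;w',w)\,D_{\alpha+\beta-\nu}(z,\bar w)=F_{\beta\alpha}(z,z';w,w')\,D_{\alpha+\beta-\nu}(z',\bar w').\tag{A.3}
$$

*Proof.* Both sides are holomorphic in $z$ and antiholomorphic in $w'$, so it suffices to take $w'=z$. Both sides have weight $\alpha$ at $z'$ and $w$, and weight $\beta$ at $z$ and $w'$. We may thus pass to the bounded domain with $z=w'=0$, where the two explicit propagators equal 1.

The Faraut–Korányi theorem [18, Chapters XII, XIII] gives $h^{-\alpha}=\sum_{\mathbf m}(\alpha)_{\mathbf m}K_{\mathbf m}$, summed over partitions with at most $r$ parts. The corresponding spaces of polynomials are mutually orthogonal in $\mathcal H$ and have reproducing kernels $(\nu)_{\mathbf m}K_{\mathbf m}$. Both sides of (A.3) therefore equal

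$$
\sum_{\mathbf m}\frac{(\alpha)_{\mathbf m}(\nu-\beta)_{\mathbf m}}{(\nu)_{\mathbf m}}\,K_{\mathbf m}(z',w).\qquad∎
$$
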